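# The Optimal Cost of Bias Reduction for Sum Estimation

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how to estimate a sum $\mu=\sum_{i\le N}x_i$ when indices are drawn from an unknown distribution that is within a factor $1\pm\gamma$ of a known one at every point. Eden, Houen, Narayanan, Rosenbaum and Tětek showed that collisions of order $k$ reduce the relative bias to $\gamma^k$. For $0$-$1$ values, they proved a matching lower bound for some ranges of the parameters.

We give matching upper and lower bounds for every $\gamma\in(0,1)$, with absolute constants and no restriction on $k$. For real values, the optimal bias at order $k$ is $1/T_k(1/\gamma)$, where $T_k$ is the Chebyshev polynomial. Our bounds here match up to constant factors in the sample size and in the additive error term. For $0$-$1$ values and error $\varepsilon N$, we determine the sample complexity up to an absolute constant for all $\varepsilon\le1/5$, and we give a closed formula for the points at which the exponent of $N$ jumps. We also give nearly matching bounds for each individual reference distribution.

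## 1 Introduction

Suppose we want to count the ones among $N$ bits, and our sampler returns each position with some unknown probability between $0.5/N$ and $1.5/N$. How many samples does an error of $N/100$ require? The algorithm of Eden, Houen, Narayanan, Rosenbaum and Tětek [4] uses $O(N^{6/7})$. We show that the answer is $\Theta(N^{3/4})$, as one case of a general formula.

In the general problem there are real values $x_1,\dots,x_N$, a reference distribution $\mathcal P$ with full support on $[N]$, and a known $\gamma\in(0,1)$. Samples come from an unknown distribution $\mathcal Q$ that is *pointwise $\gamma$-close* to $\mathcal P$, meaning that
$$w_i:=\mathcal Q(i)/\mathcal P(i)\in I:=[1-\gamma,1+\gamma]\qquad\text{for all }i.$$
A sample reveals $i$, $x_i$ and $\mathcal P(i)$. Put
$$\mu=\sum_i x_i,\qquad \mu_+=\sum_i|x_i|,\qquad V=\sum_i\mathcal P(i)\Big(\frac{x_i}{\mathcal P(i)}-\mu\Big)^2 .$$
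Thus $V$ is the one-sample variance of the Hansen–Hurwitz estimator [6] when $\mathcal Q=\mathcal P$. We assume that a bound $\sigma^2\ge V$ is given. All error guarantees must hold with probability $2/3$. To our knowledge, the following is the best earlier result.

**Theorem 1** (Eden et al. [4]). *Let $n=\max_i1/\mathcal P(i)$ and $k=\lceil\log\varepsilon_1/\log\gamma\rceil$. Then $O_k\big((n^{k-1}\sigma^2/\varepsilon_2^2)^{1/k}\big)$ samples suffice to estimate $\mu$ with error $\varepsilon_1\mu_++\varepsilon_2$.*

For $0$-$1$ values, uniform $\mathcal P$ and error $\varepsilon N$, the same paper proves a lower bound of $\Omega(N^{1-1/(k+1)})$ when $\varepsilon\le c_k\gamma^k$, for a small constant $c_k$. It leaves the range $c_k\gamma^k<\varepsilon<\gamma^k$ open, and its lower bound does not track the dependence on $\varepsilon_2$ or $k$.

### 1.1 Our Contributions

All implied constants are absolute unless we say otherwise. So are $c$, $C$ and a sufficiently large integer $N_0$. We write $\ln_+x=\max(\ln x,0)$. Define
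$$\theta=\operatorname{arccosh}\frac1\gamma,\qquad \delta_k=\frac1{T_k(1/\gamma)}=\frac1{\cosh k\theta},\qquad \Psi_k(v)=\frac{k}{(1+v)^{1/k}-1+\sqrt{1-\gamma}},$$
and $\Psi_0=0$. Roughly, $\Psi_k(v)$ is the number of samples per element needed for bias $\delta_k$ and variance $v$.

**Theorem 2** (Real values). *Let $n\ge N_0$ be an integer, let $\varepsilon_1\ge0$ and $\eta>0$, and suppose $\varepsilon:=\varepsilon_1+\eta\in[1/n,1/5]$. Write $\varepsilon=(1-\alpha)\delta_{k-1}+\alpha\delta_k$ with $k\ge1$ and $0<\alpha\le1$. Put $S=n\eta^2$ and*
$$M=n\Big(\Psi_{k-1}(S)+\Psi_k(S/\alpha^2)+\ln_+\frac1{S+\varepsilon}\Big).$$

*(a) If the elements with $\mathcal P(i)<1/n$ have total $\mathcal P$-mass at most $\eta^2$, then $O(M)$ samples suffice for error $\varepsilon_1\mu_++O(\eta\sigma)$.*

*(b) If $\mathcal P$ is uniform on $[n]$, then error $\varepsilon_1\mu_++\eta\sigma/5$ requires $\Omega(M)$ samples.*

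To compare this with Theorem 1, take $\eta$ to be a constant multiple of $\varepsilon_2/\sigma$. When $S\ge2^k$, part (a) gives the bound
$$O\Big(k\,\big(n^{k-1}\sigma^2/\varepsilon_2^2\big)^{1/k}\Big),\qquad k=\Big\lceil\frac{\operatorname{arccosh}(1/\varepsilon_1)}{\operatorname{arccosh}(1/\gamma)}\Big\rceil .$$
This $k$ is never larger than the one in Theorem 1. As $\gamma\to1$, it grows like $(1-\gamma)^{-1/2}$ instead of $(1-\gamma)^{-1}$. For fixed $\gamma$ and $\varepsilon_1\in(0,1/5)$, part (b) shows that the bound has the optimal order for all sufficiently small $\varepsilon_2/\sigma\ge n^{-1/2}$. Part (a) also removes the dependence on the smallest probability, since any $n\ge N/\eta^2$ satisfies its mass condition.

For $0$-$1$ values we need no slack in the error. The thresholds are different: let $\tau_0=1/2$ and, for $k\ge1$,
$$\tau_k=\frac{\gamma/2}{T_{k-1}(1/\gamma)+\sqrt{T_{k-1}(1/\gamma)^2-1+\gamma^2}} .$$

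**Theorem 3** ($0$-$1$ values). *Let $\mathcal P$ be uniform on $[N]$ with $N\ge N_0$, let $x_i\in\{0,1\}$, and let $1/N\le\varepsilon\le1/5$. Define $k$ by $\tau_k\le\varepsilon<\tau_{k-1}$. The sample complexity of estimating $\mu$ with error $\varepsilon N$ is*
$$\Theta\Big(N\min\big\{\Psi_k\big(N(\varepsilon-\tau_k)^2\big),\ \Psi_{k+1}(N\varepsilon^2)\big\}+N\ln_+\frac1{N\varepsilon^2}\Big).$$

In particular, for fixed $\gamma$ and $\varepsilon\le1/5$, the complexity has order $N^{1-1/k}$ exactly when $\tau_k<\varepsilon\le\tau_{k-1}$. This closes the gaps left in [4]. For small $\gamma$ we have $\tau_k\sim(\gamma/2)^k$. In the opening example, $\tau_3\approx0.018$ and $\tau_4\approx0.0048$.

At $\varepsilon=1/N$ the bound is $\Theta(N\ln N/(1-\gamma))$. That many samples reveal every element, so smaller $\varepsilon$ has the same complexity.

Our last result replaces the worst case over $\mathcal P$ by a bound for each $\mathcal P$.

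**Theorem 4** (A fixed reference distribution). *Fix any $\mathcal P$ and $0<\eta\le1/5$. Let $k_i(m)$ be the largest $k\ge0$ with $\Psi_k(\eta^2/\mathcal P(i))\le m\mathcal P(i)$. Let $M_{\mathcal P}$ be the least positive integer $m$ with $\sum_i\mathcal P(i)\delta_{k_i(m)}^2\le\eta^2$, and let $H=\eta^{-2}\ln(1/\eta)/(1-\gamma)$.*

*(a) $O(M_{\mathcal P}+H)$ samples suffice for error $O(\eta\sigma)$.*

*(b) If $M_{\mathcal P}\ge CH$, then error $\eta\sigma/5$ requires $\Omega(M_{\mathcal P})$ samples.*

**Discussion and Related Work.** From [4] we take collision estimators, centering at a coarse estimate, and hard instances that exchange the two values.

Chebyshev polynomials normalized at the origin were used for support size estimation by Wu and Yang [11]. Eden, Indyk, Narayanan, Rubinfeld, Silwal and Wagner [5] used them when probabilities are known up to a constant factor, and determined the exponent for that problem as $1-\Theta(1/\log(1/\varepsilon))$. Our polynomial with bias $\delta_k$ is the one used in those papers.

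Lower bounds by moment matching, and their duality with linear estimators, are developed in [8, 9, 11]. The polynomials behind $\tau_k$ belong to the classical theory of weighted Chebyshev approximation [1]. Bessel functions were used in estimating unseen species in [7]. Sum estimation from samples proportional to the values, which is a different model, is studied in [2, 3].

**Open problems.** Theorems 2 and 4 lose a constant factor in the error term $\eta\sigma$. For Theorem 2, removing this loss would require exact thresholds in the $(\varepsilon_1,\eta)$-plane, which we do not determine. Theorem 4 also leaves open the case $M_{\mathcal P}<CH$.

### 1.2 Technical Overview

**Upper Bound.** Collisions of order at most $k$ can give element $i$ the relative bias $p(w_i)$, for any polynomial $p$ of degree at most $k$ with $p(0)=1$. The choice in [4] is $(1-w)^k$, while a Chebyshev polynomial minimizes $\max_I|p|$. For bounded values one can do better. The $w_i$ average to $1$, so it is enough to bound $|p|$ by an affine function that is small at $1$. Optimizing its slope is a $2\times2$ eigenvalue problem, whose solution gives $\tau_k$.

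When $k$ is large, these polynomials have too much variance. In that range we can afford to lose a constant factor in $k$, and we multiply simple estimators computed on independent batches.

**Lower Bound.** Each element receives a random value and weight. We arrange that negating all values changes the sum but does not change the expected low-order collision counts. Mixing the extremal distributions of two consecutive orders gives the behavior near a threshold. When $\gamma$ is close to $1$, we also use a lower order on a shorter interval of weights. A direct Hellinger bound keeps all constants absolute.

## 2 Sum Estimation

We begin with two lemmas whose proofs are in Section 4. Put $a=1-\gamma$, $\kappa(\varepsilon)=1+\ln(1/\varepsilon)/\theta$, and $T_{-1}=T_1$.

**Lemma 5.**

*(a) We have $(\gamma/2)^k\le\delta_k\le\gamma^k$ and $\delta_k/4\le\tau_k\le\delta_k/2$. Also $\delta_{k+1}\le\gamma\delta_k$ and $\tau_{k+1}\le\gamma\tau_k$.*

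*(b) We have $\theta\ge\sqrt a$, and $\theta\asymp\sqrt a$ if $\gamma\ge1/2$. For $\varepsilon\le0.9$, the least $k$ with $\delta_k\le\varepsilon$ satisfies $k\asymp\kappa(\varepsilon)$ and $a\gtrsim k^{-2}$. For $\varepsilon\le1/5$, the same holds for the least $k$ with $\tau_k\le\varepsilon$.*

*(c) $\Psi_k(v)$ increases with $k$ and decreases with $v$, and $\Psi_k(v)\le s\Psi_k(sv)$ for $s\ge1$. Moreover,*
$$k(1+v)^{-1/k}\le\Psi_k(v)\le\frac{k^2}{\ln(1+v)+k\sqrt a}.\tag{1}$$
*The left inequality is tight within a factor $2$ if $1+v\ge2^k$. The right one is tight within a constant factor if $\ln(1+v)\lesssim k$.*

*(d) Let $0\le\xi\le1/4$ and $\gamma'=\gamma(1-2\xi a)$, and mark quantities defined from $\gamma'$ with a prime. Then $\delta_k-2\xi\le\delta'_k\le\delta_k$, $\tau'_k\ge\tau_k-\xi$, and $\Psi'_k\asymp\Psi_k$.*

We will often use two consequences. If $\ln(1+v)\lesssim k$, then $\Psi_k(v)\gtrsim k$, and $\Psi_j(v)\asymp\Psi_k(v)$ for $j\asymp k$. If $a\gtrsim k^{-2}$, then $a^{-1/k}\lesssim1$.

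**Lemma 6.** *Let $k\ge1$.*

*(a) For some $b\in[0,1]$, the polynomial $q_k=(T_k+2bT_{k-1}+b^2T_{k-2})/(1+b^2)$ satisfies $q_k(1/\gamma)=1/(2\tau_k)$ and $|q_k(t)|\le1+\frac{2b}{1+b^2}t$ on $[-1,1]$.*

*(b) There is a random $(z,w)\in\{\pm1\}\times I$ with $\mathbb E w=1$, $\mathbb Ez=2\tau_k$, and $\mathbb E[zw^j]=0$ for $1\le j\le k$.*

The proofs below split according to whether $S>C_1^k$. Here $C_1\ge300^2$ is an absolute constant that is sufficiently large in terms of the constants of Lemma 5(b).

**Definition 7.** A *residual of rate $\lambda$* is a possibly randomized function $R$ on the nonnegative integers with $R(0)=1$. Its *bias* and *variance* are the suprema over $w\in I$ of $|\mathbb ER(Y)|$ and $\operatorname{Var}R(Y)$, where $Y\sim\mathrm{Poi}(\lambda w)$.

Without knowing $w$, we can randomly split a count of rate $\lambda\ge\lambda_1+\dots+\lambda_r$ into independent counts of rates $\lambda_1,\dots,\lambda_r$. Hence products and convex combinations of independent residuals are residuals, and their rates add. The constant $1$ is a residual of rate $0$, bias $\delta_0=1$ and variance $0$.

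> **Algorithm 1.** The input is $m$, a center $W$, and residuals $R_i$ of rate $m\mathcal P(i)$.
>
> 1. Draw $\mathrm{Poi}(m)$ samples, and let $Y_i$ count the occurrences of $i$.
> 2. With $\bar x_i=x_i-W\mathcal P(i)$, return $\hat\mu=W+\sum_i\bar x_i\,(1-R_i(Y_i))$.

Unsampled elements contribute zero, so the output can be computed from the samples. We abort if more than $100m$ samples are requested, which has probability at most $0.01$. The counts $Y_i\sim\mathrm{Poi}(m\mathcal P(i)w_i)$ are independent, and
$$\hat\mu-\mu=-\sum_i\bar x_iR_i(Y_i).\tag{2}$$

**Lemma 8.** *Let $k\ge1$ and $v\ge600^k$. Let $p(w)$ be $\delta_kT_k(\frac{1-w}\gamma)$ or $2\tau_kq_k(\frac{1-w}\gamma)$. There is a residual with mean $p(w)$, variance at most $v$, and rate $\lambda=600kv^{-1/k}\lesssim\Psi_k(v)$.*

*Proof.* Write $p(w)=\sum_jp_jw^j$, so that $p_0=1$. Set $R(Y)=\sum_jp_j(Y)_j/\lambda^j$, where $(Y)_j$ is the falling factorial. Its mean is $p(w)$.

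The polynomials $F_j=\gamma^jT_j(\frac{1-w}\gamma)$ satisfy $F_{j+1}=2(1-w)F_j-\gamma^2F_{j-1}$. By induction, the absolute values of the coefficients of $F_j$ sum to at most $5^j$. Since $2\tau_k\le\delta_k\le\gamma^k$, we get $\sum_j|p_j|\le2\cdot5^k$.

For $Y\sim\mathrm{Poi}(u)$,
$$\mathbb E\big[(Y)_j^2\big]=\sum_{l=0}^j\binom jl^2l!\,u^{2j-l}\le u^j(u+j)^j.$$
Here $u\le2\lambda\le2k$, so each $(Y)_j/\lambda^j$ with $j\le k$ has second moment at most $(6k/\lambda)^k$. Minkowski's inequality gives $\mathbb ER^2\le4\cdot25^k(6k/\lambda)^k\le v$. ∎

**Lemma 9.** *If $\delta_k\le0.9$ and $v>0$, there is a residual with bias at most $\delta_k$, variance at most $v$, and rate $O\big(\Psi_k(v)+a^{-1}\ln_+(1/v)\big)$.*

*Proof.* By Lemma 8 we may assume $v<600^k$. Then the right inequality in (1) is tight.

Suppose $\gamma\le1/2$. At rate $6$, the residual $1-Y/6$ has bias $\gamma$ and second moment $(1-w)^2+w/6\le1/2$. Multiply $2k+\lceil2\ln_+(1/v)\rceil$ independent copies. The product has bias at most $\gamma^{2k}\le\delta_k$ and second moment at most $v$. Its rate is as claimed, because $\Psi_k(v)\gtrsim k$.

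Suppose $\gamma>1/2$, and let $r=\lceil2k\theta\rceil\asymp k\sqrt a$. Then $e^{-r/2}\le\delta_k$. If $\ln v<r$, use the indicator $[Y=0]$ at rate $\lambda=(r+\ln_+(1/v))/a$. Its mean and second moment are at most $e^{-\lambda a}$, and $r/a\asymp k/\sqrt a\asymp\Psi_k(v)$.

If $\ln v\ge r$, put $B=(\ln v)/r$. At rate $1/(aB)$, use the Laguerre polynomial
$$R(Y)=L_Y(B)=\sum_j\binom Yj\frac{(-B)^j}{j!}.$$
Its mean is a Bessel function:
$$\mathbb ER(Y)=\sum_j\frac{(-w/a)^j}{j!^2}=J_0\big(2\sqrt{w/a}\big).$$
For $x>0$ we have the classical bounds $|L_y(x)|\le e^{x/2}$ and $|J_0(x)|\le\sqrt{2/(\pi x)}$ [10, (7.21.3) and Theorem 7.31.2]. Since $w\ge a$, this residual has bias at most $\pi^{-1/2}\le e^{-1/2}$ and second moment at most $e^B$. A product of $r$ copies has bias at most $\delta_k$, second moment at most $v$, and rate $r^2/(a\ln v)\asymp\Psi_k(v)$. ∎

**Corollary 10.** *Let $\varepsilon\le1/5$, $k\asymp\kappa(\varepsilon)$ and $0<S\le C_1^k$. There is a residual with bias at most $\varepsilon/2$, variance at most $v=(S+\varepsilon^2)/100$, and rate $O\big(\Psi_k(S)+\ln_+\frac1{S+\varepsilon}\big)$.*

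*Proof.* Apply Lemma 9 to the least $j$ with $\delta_j\le\varepsilon/2$. Then $j\asymp k$, so $\Psi_j(v)\lesssim\Psi_k(S)$. The other term of the rate vanishes unless $S<100$. In that case $\Psi_k(S)\asymp k/\sqrt a$, and
$$\ln_+(1/v)\lesssim1+\ln_+\tfrac1{S+\varepsilon}\lesssim\ln(1/\varepsilon).$$
The first inequality suffices for $\gamma\le1/2$. The second suffices for $\gamma>1/2$, where $\ln(1/\varepsilon)/a\asymp k/\sqrt a$. ∎

We can now prove the upper bounds.

**Proof of Theorem 2(a).** We first choose the center. Draw one sample $X$ and let $f=x_X/\mathcal P(X)$. Since $\mathbb E(f-\mu)^2\le2\sigma^2$, we have $|f-\mu|\le5\sigma$ with probability at least $0.92$. Condition on this event. Take $W=0$ if $|f|\le11\sigma$, and $W=f$ otherwise. Then
$$\sum_i\frac{\bar x_i^2}{\mathcal P(i)}=V+(\mu-W)^2\le(17\sigma)^2,\qquad\|\bar x\|_1\le\min\{\mu_+,17\sigma\}.\tag{3}$$
Indeed, in the first case $|\mu|\le16\sigma$ and $\bar x=x$. In the second, Cauchy–Schwarz gives $\|\bar x\|_1\le\sqrt{26}\,\sigma\le|\mu|\le\mu_+$.

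Next we choose a residual of rate $\lambda=O(M/n)$. If $S>C_1^k$, take the Chebyshev residuals of Lemma 8 of degrees $k-1$ and $k$, with variances at most $S$ and $S/\alpha^2$. (For degree $0$, take the constant $1$.) Combine them independently with weights $1-\alpha$ and $\alpha$. The result has bias at most $\varepsilon$ and variance at most $v=2S$.

If $S\le C_1^k$, then $\Psi_{k-1}(S)\asymp\Psi_k(S)$ for $k\ge2$, while $\alpha\ge4/5$ for $k=1$. Therefore
$$M\asymp n\Big(\Psi_k(S)+\ln_+\frac1{S+\varepsilon}\Big),\tag{4}$$
and we use the residual of Corollary 10.

For $\mathcal P(i)\ge1/n$, let $R_i$ be the average of $\lfloor n\mathcal P(i)\rfloor$ independent copies of the chosen residual. For the other elements let $R_i=1$. By (3) and Cauchy–Schwarz, these other elements contribute at most $17\eta\sigma$ to (2). Run Algorithm 1 with $m=\lambda n$. Then
$$\operatorname{Var}\hat\mu\le v\cdot\min\big\{\|\bar x\|_1^2,\ 2(17\sigma)^2/n\big\}.$$
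In both cases, the absolute bias plus three standard deviations is at most
$$\varepsilon\|\bar x\|_1+O(\eta\sigma)\le\varepsilon_1\mu_++O(\eta\sigma).$$
The total failure probability is at most $0.08+1/9+0.01<1/3$. The initial sample is within the budget, since $M\gtrsim n\Psi_1(S)\ge n/(1+S)\gtrsim1$. ∎

*Remark.* Theorem 1 also appears in [4] with $(1+\gamma)\bar\mu$ in place of $\mu_+$, where $\bar\mu=\sum_i|x_i-\mu\mathcal P(i)|\le\sigma$. To obtain that form, let $W$ be the average of $\lceil\eta^{-2}\rceil$ copies of $f$. Then $|W-\mu|\le\gamma\bar\mu+5\eta\sigma$ with probability at least $0.92$. So $\|\bar x\|_1\le(1+\gamma)\bar\mu+5\eta\sigma$, and the rest of the proof is unchanged. The extra cost is $O(M)$ when $S\ge1$.

**Proof of the upper bound in Theorem 3.** Put $S=N\varepsilon^2$ and $W=N/2$, so that $|\bar x_i|=1/2$. If $S\le C_1^k$, use Corollary 10 for every element. The bias of $\hat\mu$ is at most $\varepsilon N/4$, and its variance is at most $\varepsilon^2N^2/200$. The cost is as claimed, because the minimum in the theorem is at least $\Psi_k(S)$.

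Let $S>C_1^k$. For $j\in\{k,k+1\}$ put $v_j=N(\varepsilon-\tau_j)^2$. If $v_j\ge600^j$, we can use Lemma 8 with $q_j$ and $v_j$. The numbers $t_i=(1-w_i)/\gamma$ sum to zero, so Lemma 6(a) gives
$$|\mathbb E\hat\mu-\mu|\le\tau_j\sum_i|q_j(t_i)|\le\tau_jN.$$
The standard deviation is at most $(\varepsilon-\tau_j)N/2$, so the failure probability is at most $0.26$.

The choice $j=k+1$ is always available, since $v_{k+1}\ge a^2S\ge600^{k+1}$. Its rate is $O(kS^{-1/(k+1)})=O(\Psi_{k+1}(S))$. If $v_k\ge600^k$, the choice $j=k$ has rate $O(\Psi_k(v_k))$. Otherwise $\Psi_k(v_k)\gtrsim k\gtrsim\Psi_{k+1}(S)$, and the choice $j=k+1$ already attains the minimum up to a constant. ∎

**Proof of Theorem 4(a).** Choose $W$ as in (3), and put $k_i=k_i(M_{\mathcal P})$. If $\mathcal P(i)>\eta^2$, use the residual $[Y=0]$ at rate $2\ln(1/\eta)/a\le2H\mathcal P(i)$. Its bias and variance are at most $\eta^2$. For the other elements, use $R_i=1$ if $\delta_{k_i}>0.9$, and otherwise use Lemma 9 with $v=\eta^2/\mathcal P(i)\ge1$.

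Every $R_i$ then has rate $O(M_{\mathcal P}+H)\mathcal P(i)$, bias at most $2\delta_{k_i}+\eta^2$, and variance at most $\eta^2/\mathcal P(i)$. By (2), (3) and Cauchy–Schwarz, the bias and standard deviation of $\hat\mu$ are both $O(\eta\sigma)$. ∎

## 3 Lower Bound

The lower bounds hold even when the algorithm knows all of $\mathcal P$. A *pair for $\gamma$* is a random $(z,w)\in\{-1,0,1\}\times I$. It is *balanced* if $\mathbb Ew=1$. With $\pi_y(u)=e^{-u}u^y/y!$, define
$$D_\lambda(z,w)=\sum_{y\ge1}\frac{\big(\mathbb E[z\,\pi_y(\lambda w)]\big)^2}{\mathbb E[|z|\,\pi_y(\lambda w)]}.$$

Mixing a pair with one that satisfies $\mathbb E[z\mid w]=0$ cannot increase $D_\lambda$. In particular, we can *balance* any pair: with probability $1/2$, replace $w$ by $2-\mathbb Ew$, and replace $z$ by $0$ or by a fair sign, as we prefer. This halves $\mathbb Ez$.

The first lemma turns pairs into lower bounds, and the second supplies the pairs.

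**Lemma 11.** *Fix $\mathcal P$, a set $A\subseteq[N]$, numbers $h_i>0$ for $i\in A$, and $\varepsilon_1\in[0,1]$. Suppose*
$$\xi:=\frac{10}{\mathcal P(A)}\Big(\sum_{i\in A}\mathcal P(i)^2\Big)^{1/2}\le\frac14,$$
*and let $\gamma'=\gamma(1-2\xi a)$. For $i\in A$, let $(z_i,w_i)$ be a balanced pair for $\gamma'$, and put $G_i=\mathbb E[z_i-\varepsilon_1|z_i|]$. Assume that*
$$\sum_{i\in A}D_{m\mathcal P(i)}(z_i,w_i)\le\frac1{200},\qquad\varepsilon_2<\sum_{i\in A}h_i(G_i-\xi)-10\|h\|_2.\tag{5}$$
*Then error $\varepsilon_1\mu_++\varepsilon_2$ requires more than $m/200$ samples on inputs with $x_i\in\{0,\pm h_i\}$ on $A$ and $x_i=0$ elsewhere. If no $z_i$ takes the value $0$, we may further require $x_i=\pm h_i$ on $A$.*

**Lemma 12.** *For every $\gamma$ there are pairs with $z\in\{\pm1\}$ as follows.*

*(a) For $k\ge1$, $v\ge1$ and $0\le\beta\le\delta_{k-1}$, there is a pair with $\mathbb Ez=\beta$ and $D_\lambda\le\beta^2/v$ for all $\lambda\le c\Psi_k(v)$.*

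*(b) For $l\ge1$ and $\omega\in[0,1]$, there is a balanced pair with $\mathbb Ez=2\omega\tau_{l-1}+2(1-\omega)\tau_l$ such that, for all $\lambda\le cl$,*
$$D_\lambda\le\omega^2\gamma^{2l-2}(C\lambda/l)^l+\gamma^{2l}(C\lambda/l)^{l+1}.$$

We deduce the theorems first and then prove the two lemmas.

**Proof of the lower bound in Theorem 3.** Put $S=N\varepsilon^2$ and $\Delta=\varepsilon-\tau_k$. Subtract $1/2$ from every value, and use Lemma 11 with $A=[N]$, $h_i=1/2$, $\varepsilon_1=0$ and $\varepsilon_2=\varepsilon N$. Then $\xi=10/\sqrt N$. Put $\varepsilon^+=\varepsilon+3\xi$. To prove a lower bound of $\Omega(\lambda N)$, it suffices to find a balanced pair for $\gamma'$ with
$$z=\pm1,\qquad\mathbb Ez\ge2\varepsilon^+-2\xi,\qquad ND_\lambda\le1/200.\tag{6}$$

*Case 1: $S>C_1^k$.* Since $a\gtrsim k^{-2}$, we have $3\xi=30\varepsilon/\sqrt S\le a\varepsilon/10$. Thus $\varepsilon^+\le\min\{\varepsilon/\gamma,\,0.22\}$. Let $l\ge1$ be the least index with $\tau_l\le\varepsilon^+$. Lemma 5(a) gives $l\in\{k-1,k\}$.

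Write $\varepsilon^+=\omega\tau_{l-1}+(1-\omega)\tau_l$, and take the pair of Lemma 12(b) for $\gamma'$. By Lemma 5(d), its mean satisfies (6). We also have
$$\varepsilon^+-\tau_l\ge\omega a\tau_{l-1}\ge\omega C^{-l}\gamma^{l-1},\qquad\gamma^l\le C^l\varepsilon.$$
Hence $ND_\lambda\le N(\varepsilon^+-\tau_l)^2(C\lambda/l)^l+S(C\lambda/l)^{l+1}$, and (6) holds for
$$\lambda=c\,l\min\big\{(1+N(\varepsilon^+-\tau_l)^2)^{-1/l},\ S^{-1/(l+1)}\big\}.$$

If $l=k$, then $1+N(\varepsilon^+-\tau_l)^2\asymp1+N\Delta^2$. If $l=k-1$, then $\varepsilon^+-\tau_l\le3\xi$, so $\lambda\gtrsim kS^{-1/k}$. In this second case we also have $\Delta\ge\varepsilon-\gamma\varepsilon^+\ge a\varepsilon/2$, so $S^{-1/k}\gtrsim(N\Delta^2)^{-1/k}$. Either way,
$$\lambda\gtrsim\min\big\{k(1+N\Delta^2)^{-1/k},\ kS^{-1/(k+1)}\big\}.$$
The second term has order $\Psi_{k+1}(S)$. The first has order $\Psi_k(N\Delta^2)$ if $1+N\Delta^2\ge2^k$, and otherwise it is at least $k/2\gtrsim\Psi_{k+1}(S)$. The logarithmic term of the theorem vanishes, so this case is proved.

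*Case 2: $S\le C_1^k$.* We first prove the bound $\Omega(N\Psi_{k+1}(S))$. If $S<300^2$, increase $\varepsilon$ to $300/\sqrt N$, which only makes the problem easier. Since $\varepsilon\ge1/N$, this changes $\kappa(\varepsilon)$ by at most a constant factor. By (1), the same is true of the target bound. So assume $S\ge300^2$, which gives $\varepsilon^+\le1.1\varepsilon$.

Let $j$ be the least index with $\delta_j\le4\varepsilon^+$. Since $4\varepsilon^+\le0.88$, we have $j\asymp k$. Apply Lemma 12(a) for $\gamma'$ with index $j$, with $\beta=4\varepsilon^+-2\xi\le\delta'_{j-1}$, and with $v=200N\beta^2\asymp S$. Balance the pair using a fair sign. Then (6) holds with $\lambda\asymp\Psi_j(v)\asymp\Psi_{k+1}(S)$.

It remains to prove the bound $\Omega(N\ln_+(1/S))$. Since $\Psi_{k+1}(S)\gtrsim1$, we may assume that $S$ is below a small constant. Let $\mathcal Q$ be uniform and let the $x_i$ be independent fair bits. After $m\le\frac N4\ln(1/S)$ samples, the number $U$ of unseen elements satisfies
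$$\mathbb EU\ge Ne^{-2m/N}\ge(\varepsilon N)^2/\sqrt S.$$
The indicators of being unseen are negatively correlated, so $\operatorname{Var}U\le\mathbb EU$. Thus $\Pr[U<\mathbb EU/2]\le4\sqrt S$. Given the samples, $\mu$ is a known integer plus a $\mathrm{Bin}(U,1/2)$ variable. It lies in a given interval of length $2\varepsilon N$ with probability at most $3\varepsilon N/\sqrt U$. The success probability is therefore $O(S^{1/4})$, which is less than $2/3$. ∎

**Proof of Theorem 2(b).** *Case 1: $S>C_1^k$.* Let $j\in\{k-1,k\}$ with $j\ge1$, and put
$$g=\delta_{j-1}-\varepsilon_1>\eta,\qquad N'=\lceil S/g^2\rceil\le n,\qquad h_0=\sigma/\sqrt{nN'}.$$
Use Lemma 11 with $A=[N']$ and $h_i=h_0$. All its inputs have $V\le n\sum_ix_i^2\le\sigma^2$, and $\xi=10/\sqrt{N'}\le g/30$.

Take the pair of Lemma 12(a) for $\gamma'$ with index $j$, $\beta=\delta'_{j-1}$ and $v=200N'\delta_{j-1}^2$. Balance it using $z=0$. Then $G_i\ge g/2-\xi$, so the upper limit for $\varepsilon_2$ in (5) is at least $h_0N'(g/2-3\xi)\ge0.4\,\eta\sigma$. Hence $\Omega(n\Psi_j(v))$ samples are needed, where $v\le400S(\delta_{j-1}/g)^2$.

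For $j=k$ we have $g\ge\alpha(\delta_{k-1}-\delta_k)\ge\alpha a\delta_{k-1}$. For $j=k-1$ we have $g\ge\delta_{k-2}-\delta_{k-1}\ge a\delta_{k-2}$. By (1) and $a^{-2/j}\lesssim1$, the two lower bounds are $\Omega(n\Psi_k(S/\alpha^2))$ and $\Omega(n\Psi_{k-1}(S))$. Together they give $\Omega(M)$.

*Case 2: $S\le C_1^k$.* Let $N'=\min\{n,\lceil N_0(S+\varepsilon)/\varepsilon^2\rceil\}$. Then
$$N'\ge\max\{N_0,\,1/\varepsilon,\,S/\varepsilon^2\},\qquad N'\varepsilon^2\lesssim S+\varepsilon.$$
Given a $0$-$1$ instance on $[N']$, map its values to $\pm h_0$, where $h_0=\sigma/\sqrt{nN'}$. Multiply its probabilities by $N'/n$, and add $n-N'$ elements of value $0$ and probability $1/n$. The new instance has $V\le\sigma^2$, and its permitted error is at most
$$h_0\big(\varepsilon_1N'+\sqrt{SN'}\big)\le2h_0\varepsilon N'.$$

An $m$-sample algorithm for the new instance therefore counts the original ones with error $\varepsilon N'$. It uses at most $mN'/n$ original samples in expectation. Taking the median of three runs and aborting after $300mN'/n$ original samples keeps the success probability above $2/3$. Theorem 3 now gives, for some $j\asymp k$,
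$$\frac mn\gtrsim\Psi_j(N'\varepsilon^2)+\ln_+\frac1{N'\varepsilon^2}\gtrsim\Psi_k(S)+\ln_+\frac1{S+\varepsilon}.$$
The last step uses Lemma 5(c), $k\sqrt a\gtrsim1$ and $\Psi_k(S)\gtrsim1$. By (4), $m=\Omega(M)$. ∎

**Proof of Theorem 4(b).** Let $m_0=M_{\mathcal P}-1$ and $k_i=k_i(m_0)$, so that $\sum_i\mathcal P(i)\delta_{k_i}^2>\eta^2$. Call $i$ *heavy* if $\mathcal P(i)>10^{-6}\eta^2$. Since $\Psi_k\le k/\sqrt a$, we have $k_i\ge\lfloor m_0\mathcal P(i)\sqrt a\rfloor$. If $i$ is heavy and $C$ is large, this and $\theta\ge\sqrt a$ give $\delta_{k_i}\le2e^{-k_i\theta}\le\eta/2$. So there is a set $A$ of non-heavy elements with
$$\eta^2/2\le\sum_{i\in A}\mathcal P(i)\delta_{k_i}^2\le\eta^2.$$

Use Lemma 11 with $\varepsilon_1=0$ and $h_i=\sigma\mathcal P(i)\delta_{k_i}/\eta$. Then $V\le\sum_Ah_i^2/\mathcal P(i)\le\sigma^2$, and
$$\xi\le\frac{\eta}{100\sqrt{\mathcal P(A)}}\le\frac14,\qquad\sum_Ah_i\le\sigma\sqrt{\mathcal P(A)},\qquad\|h\|_2\le\frac{\eta\sigma}{1000}.$$
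For $i\in A$, balance the pair of Lemma 12(a) for $\gamma'$ with index $k_i+1$, $\beta=\delta'_{k_i}$ and $v=200\eta^2/\mathcal P(i)$.

By the maximality of $k_i$, we have $\Psi'_{k_i+1}(v)\gtrsim m_0\mathcal P(i)$. So the first condition in (5) holds for $m=cm_0$. Since $G_i\ge\delta_{k_i}/2-\xi$, the upper limit for $\varepsilon_2$ is at least $(\frac14-\frac1{50}-\frac1{100})\eta\sigma>\eta\sigma/5$. ∎

**Proof of Lemma 11.** Draw the pairs independently. Independently with probability $\xi$, replace each one by a fair sign and the weight $1+\gamma$. This does not increase $D_\lambda$, and it decreases $G_i$ by at most $\xi$. Draw a hidden fair sign $s$, and set $x_i=sh_iz_i$ on $A$. Outside $A$, set $x_i=0$ and $w_i=1$. Finally let
$$\bar w=\sum_i\mathcal P(i)w_i,\qquad\mathcal Q(i)=\mathcal P(i)w_i/\bar w.$$

The mean of $\bar w$ is $1+\xi\gamma\mathcal P(A)$, and its standard deviation is at most $\xi\gamma\mathcal P(A)/10$. So $1\le\bar w\le1+2\xi\gamma$ with probability at least $0.99$. On this event $\mathcal Q$ is pointwise $\gamma$-close to $\mathcal P$, because $1-\gamma'=(1-\gamma)(1+2\xi\gamma)$.

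Each $z_i-\varepsilon_1|z_i|$ lies in an interval of length $2$, so its variance is at most $1$. With probability at least $0.99$, therefore,
$$s\mu-\varepsilon_1\mu_+=\sum_Ah_i(z_i-\varepsilon_1|z_i|)>\varepsilon_2.$$
Thus the sign of a correct algorithm's output equals $s$ with probability at least $0.98\cdot\frac23>0.65$.

Now reveal counts $Y_i\sim\mathrm{Poi}(m\mathcal P(i)w_i)$, together with $x_i$ whenever $Y_i>0$. Listed in random order, these form $\mathrm{Poi}(m\bar w)$ samples from $\mathcal Q$. Except with probability $0.02$, there are at least $\lfloor m/200\rfloor$ of them. Given $s$, the observations for different $i$ are independent.

Let $p_+$ and $p_-$ be the two laws of the observation for one $i\in A$. They differ only at the outcomes $(y,\pm h_i)$ with $y\ge1$, and
$$\sum\big(\sqrt{p_+}-\sqrt{p_-}\big)^2\le\sum\frac{(p_+-p_-)^2}{p_++p_-}=2D_{m\mathcal P(i)}.$$
The left side is the squared Hellinger distance. It is subadditive over products and bounds the squared total variation distance. The two experiments are therefore within total variation distance $0.1$. So an algorithm with at most $m/200$ samples finds $s$ with probability at most $0.57$, a contradiction. ∎

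**Proof of Lemma 12.** For a pair with $z=\pm1$, put $\nu_j=\mathbb E[zw^j]$. Then
$$d_y:=\mathbb E[z\pi_y(\lambda w)]=\sum_{j\ge y}(-1)^{j-y}\binom jy\frac{\lambda^j\nu_j}{j!}.$$
Since $D_\lambda\le\sum_{y\ge1}|d_y|$, we get
$$D_\lambda\le\sum_{j\ge1}|\nu_j|\,(2e\lambda/j)^j.\tag{7}$$
If $\mathbb Ew\ge1/2$, Jensen's inequality gives $\mathbb E\pi_y(\lambda w)\ge e^{-2\lambda}(\lambda/2)^y/y!$. If also $\nu_j=0$ for $1\le j<\lambda$, it follows that
$$\sqrt{D_\lambda}\le\sum_{y\ge1}\frac{|d_y|}{\sqrt{\mathbb E\pi_y(\lambda w)}}\le e^\lambda\sum_{j\ge1}\frac{\lambda^j|\nu_j|}{j!}\Big(1+\sqrt{2j/\lambda}\Big)^j\le\sum_{j\ge1}|\nu_j|\big(18\sqrt{\lambda/j}\big)^j.\tag{8}$$

Say that the pair has *order $l$* if $\nu_1=\dots=\nu_l=0$. In that case $\mathbb E[z(1-w)^i]$ takes the same value for all $0\le i\le l$. Its absolute value is therefore at most $\gamma^l$ for every $i\ge0$. Expanding $w^j$ in powers of $1-w$ gives
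$$|\nu_j|\le2^j\gamma^l.\tag{9}$$

*Part (b).* Mix the pairs of orders $l-1$ and $l$ from Lemma 6(b), with weights $\omega$ and $1-\omega$. For order $0$, use the constant pair $(1,1)$. Apply (9) to each component, substitute into (8), and sum the two geometric series.

*Part (a).* We may assume $\beta=\delta_{k-1}$. Indeed, replacing $z$ by a fair sign with probability $1-r$ multiplies $\mathbb Ez$ by $r$ and $D_\lambda$ by $r^2$.

We first build a pair of order $l$ with $\mathbb Ez=\delta_l$. For $l=0$, take $(1,1)$. For $l\ge1$, let $\ell_0,\dots,\ell_l$ be the Lagrange basis for the nodes $t_j=\cos(j\pi/l)$. The sign of $\ell_j(1/\gamma)$ is $(-1)^j=T_l(t_j)$, so $\sum_j|\ell_j(1/\gamma)|=1/\delta_l$. Let $(z,w)=((-1)^j,1-\gamma t_j)$ with probability $\delta_l|\ell_j(1/\gamma)|$. Interpolation gives $\mathbb E[zp(w)]=\delta_lp(0)$ whenever $\deg p\le l$, as required.

Combine (9) with (8) if $\gamma\le1/2$. Otherwise combine it with (7) and $\gamma^l\le2^l\gamma^{2l}$. Since $\gamma^l\le2^l\delta_l$, both cases give
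$$D_\lambda\le\delta_l^2\Big(\frac{C\lambda}{l+1}\Big)^{l+1}\qquad\text{for }\lambda\le c(l+1).\tag{10}$$

Let $K=\lceil\ln(1+v)+k\sqrt a\,\rceil$. By (1), $\Psi_k(v)\lesssim k^2/K$. If $K\ge k$, then $\Psi_k(v)\lesssim kv^{-1/k}$. This follows from Lemma 5(c) when $1+v\ge2^k$, and from $\Psi_k(v)\lesssim k$ otherwise. So (10) with $l=k-1$ proves the claim.

If $K<k$, put $\tilde\theta=(k-1)\theta/K\ge\theta$ and $\tilde\gamma=1/\cosh\tilde\theta\le\gamma$. The pair of order $K$ for $\tilde\gamma$ has $\mathbb Ez=1/\cosh K\tilde\theta=\delta_{k-1}$. Multiply its weight by $r=a/(1-\tilde\gamma)\le1$. The new weight lies in $I$. Moreover,
$$1-\tilde\gamma\gtrsim\min\{1,\tilde\theta^2\}\gtrsim k^2a/K^2,$$
so $r\lesssim K^2/k^2$. The new pair at rate $\lambda$ has the same $D$ as the old pair at rate $r\lambda$. For $\lambda\le c\Psi_k(v)$, the rate $r\lambda$ is at most a small multiple of $K$. Then (10) gives $D_\lambda\le\delta_{k-1}^2e^{-K}\le\delta_{k-1}^2/v$. ∎

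## 4 Proofs of Lemmas 5 and 6

**Proof of Lemma 6.** Put $u=1/\gamma$. For $b\in[-1,1]$, let
$$f_b=\frac{T_k+2bT_{k-1}+b^2T_{k-2}}{1+b^2},\qquad\rho=\frac{2b}{1+b^2}.$$
Then
$$(1+b^2)f_b(\cos\phi)=\operatorname{Re}\big[e^{ik\phi}(1+be^{-i\phi})^2\big].\tag{11}$$
The bracket has modulus $(1+b^2)(1+\rho\cos\phi)$. Hence $|f_b(t)|\le1+\rho t$ on $[-1,1]$.

The number $f_b(u)$ is the Rayleigh quotient at $(1,b)$ of the matrix
$$\begin{pmatrix}T_k(u)&T_{k-1}(u)\\T_{k-1}(u)&T_{k-2}(u)\end{pmatrix}.$$
This matrix has trace $2uT_{k-1}(u)$ and determinant $u^2-1$, so its top eigenvalue is $1/(2\tau_k)$. Its entries are positive and $T_k(u)\ge T_{k-2}(u)$, so it has a top eigenvector $(1,b)$ with $b\in[0,1]$. Therefore
$$\frac1{2\tau_k}=\max_{|b|\le1}f_b(u)=\max_{0\le b\le1}f_b(u),\tag{12}$$
which proves (a).

For (b), we first show that
$$\deg q\le k\ \text{ and }\ |q(t)|\le1+\rho t\text{ on }[-1,1]\quad\Longrightarrow\quad q(u)\le\frac1{2\tau_k}.\tag{13}$$
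The hypothesis forces $|\rho|\le1$. By multiplying $q$ and $\rho$ by a factor that increases to $1$, we may assume $|\rho|<1$. Choose $|b|<1$ with $\rho=2b/(1+b^2)$.

As $\phi$ goes from $0$ to $\pi$, the argument of the bracket in (11) goes continuously from $0$ to $k\pi$. So there are points $1\ge t_0>\dots>t_k\ge-1$ with $f_b(t_j)=(-1)^j(1+\rho t_j)$. Their Lagrange basis satisfies $(-1)^j\ell_j(u)>0$. Hence
$$q(u)=\sum_jq(t_j)\ell_j(u)\le\sum_j(1+\rho t_j)|\ell_j(u)|=f_b(u),$$
and (12) gives (13).

Let $\mathcal K$ be the set of vectors $(\mathbb E[zt^j])_{j=0}^k$, over all random $(z,t)\in\{\pm1\}\times[-1,1]$ with $\mathbb Et=0$. This set is compact and convex. Suppose it does not contain $2\tau_k(1,u,\dots,u^k)$. Separation then gives a nonzero polynomial $q$ of degree at most $k$ with
$$2\tau_kq(u)>\max_{\mathbb Et=0}\mathbb E|q(t)|.$$
The right side is positive, so we may scale it to $1$. It is the value at $0$ of the least concave majorant of $|q|$ on $[-1,1]$. A supporting line at $0$ gives $|q(t)|\le1+\rho t$ for some $\rho$, which contradicts (13). So the vector lies in $\mathcal K$, and setting $w=1-\gamma t$ proves (b). ∎

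**Proof of Lemma 5.** (a) With $u=1/\gamma$, we have $uT_k(u)\le T_{k+1}(u)\le2uT_k(u)$. This gives the claims about $\delta_k$. Together with the formula for $\tau_k$, it also gives $\tau_{k+1}\le\gamma\tau_k$ and $\tau_k\ge\gamma\delta_{k-1}/4\ge\delta_k/4$ for $k\ge1$. Taking $b=0$ in (12) gives $\tau_k\le\delta_k/2$. The case $k=0$ follows from $\tau_0=1/2$ and $\tau_1=\gamma/(2+2\gamma)$.

(b) We have $a=1-1/\cosh\theta\le\theta^2/2$ and $a\asymp\min\{1,\theta^2\}$. The least $k$ with $\delta_k\le\varepsilon$ is $\lceil\operatorname{arccosh}(1/\varepsilon)/\theta\rceil$. For $\varepsilon\le0.9$ we have $\operatorname{arccosh}(1/\varepsilon)\asymp\ln(1/\varepsilon)\gtrsim1$. This gives $k\asymp\kappa(\varepsilon)$ and $k\theta\gtrsim1$, and hence $a\gtrsim k^{-2}$. The claim for $\tau_k$ follows from $\delta_k/4\le\tau_k\le\delta_k/2$.

(c) The function $(1+v)^{1/k}-1$ decreases with $k$, is increasing and concave in $v$, and vanishes at $v=0$. This gives the first three claims. The rest follows from $0\le\sqrt a\le1$, from $e^x-1\ge x$, and from $e^x-1\lesssim x$ for bounded $x\ge0$.

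(d) We have $1-\gamma'=a(1+2\xi\gamma)\asymp a$, so $\Psi'_k\asymp\Psi_k$. Also
$$\cosh\theta'-1=(\cosh\theta-1)\Big(1+\frac{2\xi}{1-2\xi a}\Big)\le(1+2\xi)^2(\cosh\theta-1)\le\cosh\big((1+2\xi)\theta\big)-1.$$
Thus $\theta\le\theta'\le(1+2\xi)\theta$. This gives $\delta'_k\le\delta_k$, and $T_j(1/\gamma')\le e^{2\xi k\theta}T_j(1/\gamma)$ for $|j|\le k$. By the definition of $\delta_k$ and by (12),
$$\delta'_k\ge\delta_k(1-2\xi k\theta),\qquad\tau'_k\ge\tau_k(1-2\xi k\theta).$$
The claims follow because $2\tau_k\,k\theta\le\delta_k\,k\theta\le1$. ∎
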